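\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Exl}[Thm]{Example}

\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}[1]{\langle #1\rangle}
\newcommand{\TZA}{tracially $\Zh$-absorbing}

\title{Tracial $\mathcal{Z}$-absorption and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

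\begin{abstract}
We show that tracial $\Zh$-absorption passes from a simple $C^*$-algebra $A$ to every simple crossed product of $A$ by a discrete amenable group, with no Rokhlin type property and no condition on traces. The algebra need not be unital, separable or exact, and its quasitraces need not be traces. The crossed product has almost unperforated Cuntz semigroup even when it is not simple. Both results come from a more general one: equivariant tracial $\Zh$-absorption passes from a subgroup $H$ to a group $G$, for all actions of $G$, if and only if $H$ is co-amenable in $G$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the discrete groups for which tracial $\Zh$-absorption is inherited by simple crossed products. The property was introduced by Hirshberg and Orovitz \cite{HO} for unital algebras, and was extended to simple non-unital algebras in \cite{AGJP1}. For simple algebras it implies almost unperforation, and in the separable nuclear case it implies $\Zh$-absorption (\cite[Theorems 3.3 and 4.1]{HO}, \cite{AGJP1,CLS}). In the nuclear case strict comparison is now known to suffice \cite{OAI-TW,EHSSTW,Thiel}. For non-nuclear algebras tracial $\Zh$-absorption is strictly weaker than $\Zh$-absorption \cite{NW}, and its permanence has been known under Rokhlin type assumptions. Theorem 5.6 of \cite{HO} treats finite groups acting with the generalized tracial Rokhlin property. Theorem 6.7 there treats $\Z$, under the further assumption that a power of the automorphism fixes every trace, and the authors suggest that this can be relaxed. Later versions treat amenable groups \cite{Wang}, non-unital algebras \cite{AGJP2}, and a weaker form of absorption \cite{ELNW}. Each of them assumes Rokhlin towers of some kind.

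We show that none of these assumptions is needed. Let a discrete amenable group $G$ act in any way on a simple \TZA{} algebra $A$. Then the order zero maps in the definition can be chosen almost invariant (Corollary \ref{cor:amenable}). Every simple quotient of $A\rtimes G$ is \TZA{} (Corollary \ref{cor:crossed}), and $A\rtimes G$ itself has almost unperforated Cuntz semigroup (Theorem \ref{thm:unperf}). The underlying result, Theorem \ref{thm:main}, concerns arbitrary groups: if the order zero maps can be chosen almost invariant under a co-amenable subgroup, then they can be chosen almost invariant under the whole group. The assumptions on the groups are optimal. Theorem \ref{thm:main} fails for every subgroup which is not co-amenable, and permanence fails for every non-amenable group (Proposition \ref{prop:sharp}).

The von Neumann algebraic model for these results is due to Ocneanu \cite{Ocneanu} and B\'edos \cite{Bedos}; see also \cite{SW1}. The closest $C^*$-algebraic results are recent. OpenAI \cite{OAI-eq} proved equivariant $\Zh$-absorption for countable amenable groups acting on unital, simple, separable, nuclear, stably finite $\Zh$-absorbing algebras. Gardella \cite{Gardella} extended this to amenable actions. He also showed, without nuclearity, that a tracially amenable action on a separable unital $\Zh$-absorbing algebra has invariant central matrix algebras in the uniform tracial ultrapower. (Amenable actions of non-amenable groups are not studied here.) These results assume $\Zh$-absorption, and their tracial part measures errors by traces. We need estimates in the Cuntz order, which is governed by quasitraces, and quasitraces need not be traces \cite{OAI-QT}. So we cannot use tracial GNS representations, the von Neumann algebraic theorems, or the local-to-global principle of \cite{SW2}.

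We take one idea from \cite{OAI-eq}, as explained in \cite{Gardella}: a Gaussian quadratic form, built from the square root of an averaged covariance, produces invariant projections (Lemma \ref{lemma:partitions}). Passing first to an invariant commutative subalgebra also occurs in \cite{Gardella}. There are two further ingredients. First, we arrange every non-commutative computation to involve only two translates at a time. It then takes place in a nuclear algebra, where quasitraces are linear. Second, we construct the invariant matrix algebra by an explicit formula, which selects one translate of a given matrix algebra by Broder's min-wise sampling \cite{Broder}.

Section \ref{sec:basic} contains the definitions and some preliminary lemmas. In Section \ref{sec:matrix} we construct almost invariant matrix algebras, uniformly over all quasitraces, and in Section \ref{sec:coamenable} we deduce the theorem on co-amenable subgroups. Sections \ref{sec:simple} and \ref{sec:unperf} deal with simple and general crossed products, respectively. Section \ref{sec:nonamenable} shows what goes wrong without amenability.

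\section{Basic properties of tracially $\Zh$-absorbing actions}
\label{sec:basic}

All groups are discrete, and all order zero maps are c.p.c. We write $\cu a$ for the Cuntz class of $a$. For a linear map $\varphi$ on $M_n$, we write $\|[\varphi,y]\|$ for the supremum of $\|[\varphi(z),y]\|$ over contractions $z$.

The following facts will be used without comment. If $a,b\geq0$ and $\|a-b\|\leq\delta$, then $(a-\delta-\eps)_+\precsim(b-\eps)_+$. If $a\precsim b$ and $\eps>0$, then $(a-\eps)_+\precsim(b-\delta)_+$ for some $\delta>0$ \cite{Rordam}. Order zero maps induce morphisms of Cuntz semigroups, and unital ones are homomorphisms \cite{WZ}. Order zero maps on $M_n$ lift along surjections, and a c.p.c. map on $M_n$ which almost preserves orthogonality is close to an order zero map \cite{Loring,KW}.

\begin{Def}\label{def:TZA}
Let $A\ncong\C$ be a simple $C^*$-algebra. An action $\alpha:G\to\aut(A)$ is \emph{\TZA} if for all finite sets $F\subseteq A$ and $E\subseteq G$, all $\eps>0$ and $n\in\N$, and all $x,a\in A_+$ with $a\neq0$, there is an order zero map $\varphi:M_n\to A$ such that
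\begin{enumerate}
\item $(x^2-x\varphi(1)x-\eps)_+\precsim a$;
\item $\|[\varphi,y]\|<\eps$ for $y\in F$;
\item $\|\alpha_s\circ\varphi-\varphi\|<\eps$ for $s\in E$.
\end{enumerate}
We call $A$ \emph{\TZA} if this holds for the trivial group.
\end{Def}

For algebras this is \cite[Definition 3.6]{AGJP1}, and in the unital case it is equivalent to \cite[Definition 2.1]{HO}. By \cite{AGJP1}, if $A$ is simple and \TZA, then $A$ is not of type I, $\mathrm{Cu}(A)$ is almost unperforated, and $A\otimes\mathcal K$ is \TZA. As $A$ is simple and not of type I, for every non-zero $b\in A_+$ and every $m$ there is a non-zero $c\in A_+$ with $m\cu c\leq\cu b$.

An automorphism is \emph{inner} if it is implemented by a unitary multiplier.

\begin{Lemma}\label{lemma:inner}
An action by inner automorphisms on a simple \TZA{} algebra is \TZA.
\end{Lemma}
\begin{proof}
Take data as in Definition \ref{def:TZA}, and write $\alpha_s=\mathrm{Ad}(v_s)$ for $s\in E$. From a quasicentral approximate unit choose $e\in A$ with $ex\approx x$ which almost commutes with $F$ and the $v_s$. Let $\varphi$ satisfy (1) and (2) with a much smaller tolerance, and with $e$ and the $v_se$ added to $F$. Then $\psi=e\varphi(\cdot)e$ almost preserves orthogonality and almost commutes with $F$. Moreover $x\psi(1)x\approx x\varphi(1)x$, and
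$$v_s\psi(z)v_s^*\approx\varphi(z)v_se^2v_s^*\approx\varphi(z)e^2\approx\psi(z).$$
An order zero map close to $\psi$ is as required.
\end{proof}

\begin{Lemma}\label{lemma:lift}
Let $q:C\to B$ be an equivariant surjection of $G$-$C^*$-algebras, with both actions denoted by $\beta$. Let $\psi:M_n\to B$ be an order zero map, $E\subseteq G$ a finite set and $\delta>0$. Then there is an order zero map $\varphi:M_n\to C$ with $\|q\circ\varphi-\psi\|<\delta$ and
$$\|\beta_s\circ\varphi-\varphi\|<\|\beta_s\circ\psi-\psi\|+\delta\qquad(s\in E).$$
\end{Lemma}
\begin{proof}
Let $\tilde\psi$ be an order zero lift of $\psi$. Let $(e_i)$ be an approximate unit for $\ker q$ which is quasicentral in $C^\sim\rtimes G$, and hence asymptotically invariant. The c.p.c. lifts $\psi_i=(1-e_i)\tilde\psi(\cdot)(1-e_i)$ asymptotically preserve orthogonality, and $\|\beta_s\circ\psi_i-\psi_i\|\to\|\beta_s\circ\psi-\psi\|$. Take an order zero map close to $\psi_i$ for large $i$.
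\end{proof}

\begin{Notation}\label{not:null}
Let $A$ be simple and \TZA, and put $A_\infty=\ell^\infty(A)/c_0(A)$. In the spirit of \cite{FLL}, call $(y_l)\in\ell^\infty(A)$ \emph{null} if for every non-zero $b\in A_+$ we have $y_l^*y_l\precsim b$ for all large $l$. Every non-zero Cuntz class dominates twice a non-zero class, so the null sequences form a self-adjoint ideal. Let $J$ be the closure of its image in $A_\infty$. This ideal is invariant under $\aut(A)$.

Suppose that $e\in M_k(J)_+$ is represented by positive elements $e_l$, and let $\delta>0$ and $b\in A_+\setminus\{0\}$. Approximating $e^{1/2}$ by a matrix of null sequences gives
\begin{equation}\label{eq:null}
(e_l-\delta)_+\precsim b\quad\text{for all large }l.
\end{equation}
\end{Notation}

\begin{Lemma}\label{lemma:sequence}
Let $\alpha$ be a \TZA{} action of a countable group on $A$. Let $A_0\subseteq A$ be a separable subalgebra and $T\subseteq A_\infty$ a separable subset. For every $n$ there is an order zero map $\varphi:M_n\to A_\infty\cap T'$ whose range is fixed pointwise by the action, and such that $(1-\varphi(1))A_0\subseteq J$.
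\end{Lemma}
\begin{proof}
Fix a non-zero element of the form $b_0=(c-\delta)_+$, with $c\in A_+$ and $\delta>0$. Choose non-zero $b_l\in A_+$ with $l\cu{b_l}\leq\cu{b_0}$. If $b\in A_+$ is non-zero, then $\cu{b_0}\leq L\cu b$ for some $L$, by simplicity. Almost unperforation gives $b_l\precsim b$ for $l>L$.

Let $h$ be strictly positive in $A_0$. Choose $\varphi_l$ as in Definition \ref{def:TZA} with $x=h$, $a=b_l$ and $\eps=1/l$. For $E$ take the first $l$ group elements, and for $F$ take the $l$-th coordinates of representatives of the first $l$ terms of a dense sequence in $T$. The induced map $\varphi$ is invariant and commutes with $T$. It satisfies $h(1-\varphi(1))h\in J$, and the last assertion follows.
\end{proof}

\section{Almost invariant matrix algebras}
\label{sec:matrix}

Recall that a subgroup $H\leq G$ is \emph{co-amenable} if for every finite $E\subseteq G$ and $\delta>0$ there is a finite set $\Lambda\subseteq G/H$ with $|s\Lambda\triangle\Lambda|<\delta|\Lambda|$ for $s\in E$. In this section $G$ is countable and $H$ is co-amenable in $G$.

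By a quasitrace on a unital algebra $B$ we mean a normalized $2$-quasitrace. We denote the set of these by $QT(B)$, and put $\|y\|_\tau=\tau(y^*y)^{1/2}$. We need the following facts from \cite{BH} and \cite[Section 3 and Theorem 5.11]{Haagerup}.
\begin{itemize}
\item A quasitrace is order preserving, norm continuous and unitarily invariant. It factors through the quotient by the closed ideal $\{y:\|y\|_\tau=0\}$.
\item We have $\|y^*\|_\tau=\|y\|_\tau$, $\|xyz\|_\tau\leq\|x\|\|y\|_\tau\|z\|$ and $\|y+z\|_\tau^{2/3}\leq\|y\|_\tau^{2/3}+\|z\|_\tau^{2/3}$.
\item On a unital nuclear subalgebra, in particular on a commutative one, a quasitrace is a tracial state.
\end{itemize}

Call an action $\beta$ of $G$ on a unital algebra $B$ \emph{divisible} if for every $n$ and every countable $T\subseteq B$ there is a unital homomorphism $M_n\to B^H\cap T'$. Our aim is the following.

\begin{Thm}\label{thm:matrix}
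Let $\beta:G\to\aut(B)$ be divisible. For every $n$, every finite $E\subseteq G$ and every $\eps>0$ there is an order zero map $\varphi:M_n\to B$ such that $\|\beta_s\circ\varphi-\varphi\|<\eps$ for $s\in E$, and $\tau(1-\varphi(1))<\eps$ for all $\tau\in QT(B)$.
\end{Thm}

\begin{Notation}\label{not:system}
A \emph{system} is a unital algebra $B$ with an action $\beta$ of $G$ and a non-empty invariant set $X\subseteq QT(B)$. Put $\|y\|_2=\sup_{\tau\in X}\|y\|_\tau$. Fix a free ultrafilter $\omega$ on $\N$ and let
$$B^\omega=\ell^\infty(B)/\{(y_l):\lim\nolimits_\omega\|y_l\|_2=0\}.$$
This is again a system, with the induced action and the quasitraces $(y_l)\mapsto\lim_\omega\tau_l(y_l)$, where $\tau_l\in X$. We keep the letters $\beta$ and $X$ for it. We have $\|(y_l)\|_2=\lim_\omega\|y_l\|_2$, so $\|\cdot\|_2$ vanishes only at $0$ in $B^\omega$. If $B$ is divisible then so is $B^\omega$, as one sees by using a constant embedding which commutes with all coordinates of the given elements.

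For $y\in B^H$ and $g\in G/H$ the element $\beta_g(y)$ is well defined. Let $B$ be divisible and $T\subseteq B$ countable. We can choose unital homomorphisms $\varphi_1,\varphi_2,\ldots:M_n\to B^H$ so that each commutes with all translates of $T$ and of its predecessors. Then the algebras
$$B_k=C^*(\beta_g(\varphi_k(M_n)):g\in G/H)$$
commute with each other and with $T$. We call such a sequence \emph{independent over $T$}.
\end{Notation}

A \emph{symmetry} is a self-adjoint unitary.

\begin{Lemma}\label{lemma:dihedral}
Let $B_1,\ldots,B_N$ be commuting unital subalgebras of $B$. Let $x_k,x_k'\in B_k$ be symmetries, each unitarily equivalent in $B_k$ to its negative. Put
$$S=\frac1{\sqrt N}\sum_kx_k,\qquad S'=\frac1{\sqrt N}\sum_kx_k',\qquad V=\frac1N\sum_k(x_k-x_k')^2,$$
and let $C$ be the algebra generated by all $x_k$ and $x_k'$. Then $V$ is central in $C$, every $\tau\in QT(B)$ is a trace on $C$, and the following hold.
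\begin{enumerate}
\item Under $\tau$, the $x_k$ are independent uniformly distributed signs.
\item $\|[S,S']\|_\tau\leq2/\sqrt N$.
\item If $\mathcal I$ is a finite family of disjoint intervals of length at most $\eta$, and $N\geq4/\eta^2$, then $\sum_{I\in\mathcal I}\tau(V1_I(S)1_I(S'))\leq24\eta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The algebra $C$ is generated by a representation of the amenable group $(\Z/2*\Z/2)^N$. So it is nuclear, and $\tau$ is a trace on it. Put $y_k=x_k-x_k'$. Then $y_k^2=2-x_kx_k'-x_k'x_k$ is central in $C$.

Let $b$ belong to the unital algebra generated by the $x_j,x_j'$ with $j\neq k$. Conjugating by unitaries in $B_k$ gives $\tau(x_kb)=\tau(x_k'b)=0$, and (1) follows. Since $y_k^3=3y_k+x_k'x_kx_k'-x_kx_k'x_k$, the trace property gives
\begin{equation}\label{eq:odd}
\tau(y_kb)=\tau(y_k^3b)=\tau([x_k,x_k']b)=\tau([x_k,x_k']y_k^2b)=0.
\end{equation}
In particular the summands of $[S,S']=N^{-1}\sum_k[x_k,x_k']$ are orthogonal in $L^2(C,\tau)$. This proves (2).

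For (3), let $\mu$ be the positive measure on $\R$ obtained by placing mass $\tau(V1_{\{a\}}(S)1_{\{a'\}}(S'))$ at $a-a'$, for all eigenvalues $a$ of $S$ and $a'$ of $S'$. The sum in (3) is at most $\mu([-\eta,\eta])$, and $\hat\mu(t)=\tau(Ve^{itS}e^{-itS'})$. With $\theta=t/\sqrt N$, the unitary $e^{itS}e^{-itS'}$ is the product of the commuting elements
$$e^{i\theta x_k}e^{-i\theta x_k'}=\big(1-\tfrac12\sin^2\theta\,y_k^2\big)+i\sin\theta\cos\theta\,y_k+\tfrac12\sin^2\theta\,[x_k,x_k'].$$
Expand $V$, and use \eqref{eq:odd} to discard the last two terms, one factor at a time. This gives
$$\hat\mu(t)=\tau\Big(V\prod_k\big(1-\tfrac12\sin^2\theta\,y_k^2\big)\Big).$$
If $|t|\leq1/\eta$ then $|\theta|\leq1/2$, so the $k$-th factor lies between $0$ and $\exp(-\theta^2y_k^2/4)$. As $0\leq V\leq4$, we get
$$0\leq\hat\mu(t)\leq\tau(Ve^{-t^2V/4})\leq\min\{4,2/t^2\}.$$
The Fej\'er kernel $d\mapsto\eta\int_{-1/\eta}^{1/\eta}(1-\eta|t|)e^{itd}\,dt$ is non-negative, and is at least $1/2$ on $[-\eta,\eta]$. Hence $\mu([-\eta,\eta])\leq2\eta\int_\R\min\{4,2/t^2\}\,dt\leq24\eta$.
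\end{proof}

Call a sequence $S=(S_N)$ of self-adjoint elements of a system $B$ \emph{binomial} if, under every $\tau\in X$, the element $\sqrt NS_N$ is distributed as a sum of $N$ independent uniform signs. For a bounded function $f$, write $f(S)\in B^\omega$ for the class of $(f(S_N))_N$. If $f$ has finitely many discontinuities, then $\|f(S)\|_2=\|f\|_{L^2(\gamma)}$, where $\gamma$ is the standard Gaussian measure.

\begin{Lemma}\label{lemma:spectral}
Let $S,S'$ be binomial sequences, and let $I,I'$ be intervals.
\begin{enumerate}
\item If $y=(y_N)$ is bounded and $\|[S_N,y_N]\|_2\to0$, then $y$ commutes with $1_I(S)$.
\item If $\|[S_N,S_N']\|_2\to0$, then $1_I(S)$ commutes with $1_{I'}(S')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
An element of $B^\omega$ which commutes with both resolvents $(S\pm i)^{-1}$ commutes with $f(S)$ for all $f\in C_0(\R)$. It then commutes with $1_I(S)$, since $C_0(\R)$ is dense in $L^2(\gamma)$. For $R=(S_N\pm i)^{-1}$ and $y\in B$ we have $[R,y]=-R[S_N,y]R$, so $\|[R,y]\|_2\leq\|[S_N,y]\|_2$. This proves (1). In case (2), the same inequality for $S'$ shows that (1) applies to $y=(S'\pm i)^{-1}$. Now apply the first observation to $S'$.
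\end{proof}

The next lemma says that taking a majority vote makes translates commute.

\begin{Lemma}\label{lemma:majority}
Let $B$ be a divisible system, and let $T\subseteq B^\omega$ be countable. There are a symmetry $x$ and a unitary $w$ in $(B^\omega)^H\cap T'$ such that $wxw^*=-x$ and the elements $\beta_g(x)$, $g\in G/H$, commute with each other.
\end{Lemma}
\begin{proof}
Let $\varphi_k:M_2\to B^H$ be independent over the set of coordinates of representatives of $T$. Choose anticommuting symmetries $x_k,w_k\in\varphi_k(M_2)$. Put $S_N=N^{-1/2}\sum_{k\leq N}x_k$, $x=\mathrm{sgn}(S)$ and $w=(w_1\cdots w_N)_N$. Then $x$ is a symmetry because $\gamma(\{0\})=0$, and $wxw^*=-x$. Its translates commute by Lemmas \ref{lemma:dihedral}(2) and \ref{lemma:spectral}(2).
\end{proof}

We need a form of the classical central limit theorem. The proof uses McLeish's product \cite{McLeish}.

\begin{Lemma}\label{lemma:clt}
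Let $\Psi$ be a bounded continuous function on $\R^d\times M_d(\R)$, and let $\delta>0$. The following holds for all large $N$. Let $Y_1,\ldots,Y_N$ be random vectors in $\{\pm1\}^d$ with $\Ex[Y_k\mid Y_j,\ j\neq k]=0$ for all $k$. Put $S=N^{-1/2}\sum_kY_k$ and $K=N^{-1}\sum_kY_kY_k^T$. Then
$$|\Ex\Psi(S,K)-\Ex\Psi(K^{1/2}\xi,K)|<\delta,$$
where $\xi$ is a standard Gaussian vector independent of $K$.
\end{Lemma}
\begin{proof}
Suppose there are counterexamples with $N\to\infty$. Since $\Ex|S|^2=d$ and $K$ is bounded, we may assume that $(S,K)$ converges in law to some $(S_\infty,K_\infty)$. For fixed $t\in\R^d$ we have, with a uniform error,
$$\Pi:=\prod_k\big(1+iN^{-1/2}\langle t,Y_k\rangle\big)=\exp\big(i\langle t,S\rangle+\tfrac12\langle Kt,t\rangle\big)+O(N^{-1/2}).$$
A monomial of degree $m$ in the entries of $K$ is an average of signs $W$, each depending on at most $m$ of the $Y_k$. The factors of $\Pi$ with other indices can be removed one at a time without changing $\Ex[\Pi W]$. Thus $\Ex[\Pi W]=\Ex W+O(N^{-1/2})$. It follows that
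$$\Ex\big[e^{i\langle t,S_\infty\rangle}e^{\langle K_\infty t,t\rangle/2}P(K_\infty)\big]=\Ex P(K_\infty)$$
for every polynomial $P$. So $\Ex[e^{i\langle t,S_\infty\rangle}\mid K_\infty]=e^{-\langle K_\infty t,t\rangle/2}$, and $(S_\infty,K_\infty)$ has the law of $(K_\infty^{1/2}\xi,K_\infty)$. The two expectations in the statement therefore have the same limit, a contradiction.
\end{proof}

A system \emph{has invariant partitions} if for every $N$ and every separable unital subalgebra $D$ there are $G$-fixed projections $p_1,\ldots,p_N$ which commute with $D$, sum to $1$, and satisfy
$$\tau(p_kb)=\tau(b)/N\qquad(b\in D_+,\ \tau\in X).$$
The quadratic form in the next proof is the one from \cite{OAI-eq}; see \cite[Section 1.1]{Gardella}.

\begin{Lemma}\label{lemma:partitions}
If $B$ is a divisible system, then $(B^\omega)^\omega$ has invariant partitions.
\end{Lemma}
\begin{proof}
We first work in $B^\omega$. Let $T$ be a countable set of positive contractions, $E\subseteq G$ a finite set and $\eps>0$. We claim that there is a unitary $u\in B^\omega\cap T'$ such that
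\begin{equation}\label{eq:haar}
\|\beta_s(u)-u\|_2<\eps\quad\text{and}\quad|\tau(u^mb)|<\eps
\end{equation}
for $s\in E$, $b\in T$, $\tau\in X$ and $1\leq|m|\leq1/\eps$.

Choose $t>0$ with $(1+t^2)^{-1/4}<\eps/2$, and then $\delta\in(0,1/2)$ with $18t^2\delta^2<\eps^2/2$. Take $\Lambda\subseteq G/H$ with $|s\Lambda\triangle\Lambda|<\delta^2|\Lambda|$ for $s\in E$, and put $\Lambda^+=\Lambda\cup E\Lambda$. Let $f$ be a real polynomial with $|rf(r)-\sqrt r|\leq\delta|\Lambda|^{-1/2}$ on $[0,1]$. Let $\Gamma$ be $\Lambda$ or one of the $s\Lambda$. For a vector $S$ and a matrix $K$ indexed by $\Lambda^+$, put $S_\Gamma=|\Lambda|^{-1/2}(S_g)_{g\in\Gamma}$ and $K_\Gamma=|\Lambda|^{-1}(K_{g,h})_{g,h\in\Gamma}$, and define the polynomial
$$P_\Gamma(S,K)=\langle f(K_\Gamma)S_\Gamma,S_\Gamma\rangle-\Tr(K_\Gamma f(K_\Gamma)).$$

Suppose that $K$ is a fixed positive matrix with unit diagonal and that $S=K^{1/2}\xi$. The columns $v_g$ of $K^{1/2}$ are unit vectors. Let $W$ be the matrix with columns $|\Lambda|^{-1/2}v_g$, $g\in\Gamma$. Then $K_\Gamma=W^TW$ and $S_\Gamma=W^T\xi$, so
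$$P_\Gamma=\langle R_\Gamma\xi,\xi\rangle-\Tr R_\Gamma,\quad\text{where}\quad R_\Gamma=Q_\Gamma f(Q_\Gamma),\quad Q_\Gamma=WW^T=\frac1{|\Lambda|}\sum_{g\in\Gamma}v_gv_g^T.$$
The matrix $Q_\Gamma$ has trace one and rank at most $|\Lambda|$. Hence $\|R_\Gamma-Q_\Gamma^{1/2}\|_\HS\leq\delta$ and $\|R_\Gamma\|_\HS\geq1/2$. The Powers--St{\o}rmer inequality gives
$$\|Q_\Lambda^{1/2}-Q_{s\Lambda}^{1/2}\|_\HS^2\leq\|Q_\Lambda-Q_{s\Lambda}\|_1<\delta^2.$$
Let $\lambda_j$ be the eigenvalues of $R_\Lambda$. Diagonalizing the quadratic forms, we obtain, for integers $m\neq0$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
\Ex|e^{itP_\Lambda}-e^{itP_{s\Lambda}}|^2&\leq2t^2\|R_\Lambda-R_{s\Lambda}\|_\HS^2\leq18t^2\delta^2<\eps^2/2,\\
|\Ex e^{imtP_\Lambda}|&=\prod_j(1+4m^2t^2\lambda_j^2)^{-1/4}\leq(1+t^2)^{-1/4}<\eps/2.
\end{aligned}
\end{equation}
These bounds do not depend on $K$.

By Lemma \ref{lemma:majority}, choose pairs $(x_k,w_k)$ so that each commutes with all translates of $T$ and of the earlier pairs. All the $\beta_g(x_k)$ then commute. Form $S$ and $K$ from $Y_k=(\beta_g(x_k))_{g\in\Lambda^+}$, $k\leq N$, as in Lemma \ref{lemma:clt}, and put $u=\exp(itP_\Lambda(S,K))$. Then $\beta_s(u)=\exp(itP_{s\Lambda}(S,K))$.

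Let $\tau\in X$ and $b\in T\cup\{1\}$. If $\tau(b)=0$ then $\tau(u^mb)=0$. Otherwise $\tau(\,\cdot\,b)/\tau(b)$ is a state on the commutative algebra generated by the $Y_k$. It satisfies the hypothesis of Lemma \ref{lemma:clt}, because conjugation by $\beta_g(w_k)$ changes the sign of $\beta_g(x_k)$ and fixes $b$ and all $Y_j$ with $j\neq k$. So for large $N$, independent of $\tau$ and $b$, \eqref{eq:gauss} implies \eqref{eq:haar}. This proves the claim.

Now let $D\subseteq(B^\omega)^\omega$ and $N$ be as in the definition of invariant partitions. Represent a countable dense set of positive contractions of $D$ by sequences of positive contractions, and let $T$ consist of their coordinates and $1$. For each $l$ choose pairwise orthogonal continuous functions $f_{1,l},\ldots,f_{N,l}:\mathbb T\to[0,1]$ with Haar integrals within $1/l$ of $1/N$. Approximate them by trigonometric polynomials and apply the claim. We get a unitary $u_l\in B^\omega\cap T'$ such that $p_{k,l}=f_{k,l}(u_l)$ satisfies
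$$\|\beta_s(p_{k,l})-p_{k,l}\|_2<1/l,\qquad|\tau(p_{k,l}b)-\tau(b)/N|<2/l$$
for the first $l$ elements $s$ of $G$, and all $b\in T$ and $\tau\in X$. The elements $p_k=(p_{k,l})_l$ are orthogonal positive contractions with $\|1-\sum_kp_k\|_2=0$. So they are projections with the required properties.
\end{proof}

The next lemma takes the place of Rokhlin towers. It assigns a random colour to each $g\in G/H$, equivariantly, in such a way that translates of the same colour nearly agree. From now on $n$ is even, and $\Sigma\subseteq M_n$ is a finite set of symmetries of trace zero which together with $1$ spans $M_n$.

\begin{Lemma}\label{lemma:colours}
Let $B$ be a divisible system with invariant partitions, and let $\delta>0$. There are a unital homomorphism $\Phi:M_n\to(B^\omega)^H$ and finitely many projections $(q_c)_{c\in\mathcal C}$ in $(B^\omega)^H$ with sum $1$, such that the following hold.
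\begin{enumerate}
\item The projections $\beta_g(q_c)$ commute with each other and with every $\beta_h(\Phi(M_n))$.
\item For $g,h\in G/H$, the projection $r_{g,h}=\sum_c\beta_g(q_c)\beta_h(q_c)$ satisfies
$$\big\|\big(\beta_g(\Phi(\sigma))-\beta_h(\Phi(\sigma))\big)r_{g,h}\big\|_2^2\leq\delta\qquad(\sigma\in\Sigma).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\varphi_k:M_n\to B^H$ be an independent sequence, with algebras $B_k$ as in Notation \ref{not:system}. For each $N$ take an invariant partition $p_{1,N},\ldots,p_{N,N}$ for $C^*(B_1,\ldots,B_N)$. Put
$$\Phi_N=\sum_{k\leq N}p_{k,N}\varphi_k,\qquad S^\sigma_N=\frac1{\sqrt N}\sum_{k\leq N}\varphi_k(\sigma),\qquad\Phi=(\Phi_N)_N.$$
Let $\eta=\delta/28$. Let $\mathcal I$ be a finite partition of $\R$ into intervals of length at most $\eta$ and two half-lines, whose union $U$ satisfies $\gamma(U)\leq\eta$. Put $\mathcal C=\mathcal I^\Sigma$ and $q_c=\prod_{\sigma}1_{c(\sigma)}(S^\sigma)$.

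All translates of the projections $1_I(S^\sigma)$ commute, by Lemmas \ref{lemma:dihedral}(2) and \ref{lemma:spectral}(2). Also
$$[\beta_g(S_N^\sigma),\beta_h(\Phi_N(z))]=\frac1{\sqrt N}\sum_kp_{k,N}[\beta_g(\varphi_k(\sigma)),\beta_h(\varphi_k(z))]$$
has norm at most $2\|z\|/\sqrt N$. So Lemma \ref{lemma:spectral}(1) completes the proof of (1).

For (2), fix $g$, $h$ and $\sigma$. Use the notation of Lemma \ref{lemma:dihedral} with $x_k=\beta_g(\varphi_k(\sigma))$ and $x_k'=\beta_h(\varphi_k(\sigma))$, $k\leq N$. The contractions $r_N=\sum_{I\in\mathcal I}1_I(S)1_I(S')$ represent a projection which dominates $r_{g,h}$. For $\tau\in X$ and large $N$ we have
\begin{align*}
\big\|\big(\beta_g(\Phi_N(\sigma))-\beta_h(\Phi_N(\sigma))\big)r_N\big\|_\tau^2
&=\sum_k\tau\big(p_{k,N}r_N^*(x_k-x_k')^2r_N\big)=\tau(r_N^*Vr_N)\\
&=\sum_{I\in\mathcal I}\tau(V1_I(S)1_I(S'))\leq24\eta+4\tau(1_U(S)).
\end{align*}
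The first equality uses additivity on orthogonal elements. The next two use the defining property of the $p_{k,N}$ and the fact that $\tau$ is a trace on the algebra $C$ of Lemma \ref{lemma:dihedral}. The right hand side does not depend on $\tau$, and its limit is at most $28\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
If $QT(B)=\emptyset$, take $\varphi=0$. Otherwise regard $B$ as a system with $X=QT(B)$. Since $M_n$ embeds unitally in $M_{2n}$, we may assume that $n$ is even. Put $B^{(0)}=B$ and $B^{(j+1)}=(B^{(j)})^\omega$. These systems are divisible, and by Lemma \ref{lemma:partitions} both $B^{(2)}$ and $B^{(3)}$ have invariant partitions.

We claim that for every finite $E\subseteq G$ and $\eps>0$ there is a unital homomorphism $\psi:M_n\to B^{(3)}$ with
\begin{equation}\label{eq:almostinv}
\|\beta_s(\psi(\sigma))-\psi(\sigma)\|_2\leq\eps\qquad(s\in E,\ \sigma\in\Sigma).
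\end{equation}
Choose $\Lambda\subseteq G/H$ with $|s\Lambda\triangle\Lambda|<\eps^2|\Lambda|/8$ for $s\in E$. Apply Lemma \ref{lemma:colours} to $B^{(2)}$ with $\delta=\eps^2/(2|\Lambda|^2)$. For a finite set $\Gamma\subseteq G/H$ and a colouring $\kappa\in\mathcal C^\Gamma$, put $q_\kappa=\prod_{g\in\Gamma}\beta_g(q_{\kappa(g)})$. For fixed $\Gamma$ these projections sum to $1$.

Let $\Omega$ be the set of linear orders on $\mathcal C\times\{1,\ldots,|\Lambda|\}$. For $\kappa\in\mathcal C^\Lambda$ put
$$Z(\kappa)=\{(c,j):1\leq j\leq|\kappa^{-1}(c)|\}.$$
For $o\in\Omega$, let $(c,j)$ be the $o$-least element of $Z(\kappa)$, and fix a point $g(o,\kappa)\in\kappa^{-1}(c)$. Take an invariant partition $(p_o)_{o\in\Omega}$ for the algebra generated by all translates of the $q_c$ and of $\Phi(M_n)$. Then
$$\psi(z)=\sum_{o\in\Omega}\sum_{\kappa\in\mathcal C^\Lambda}p_o\,q_\kappa\,\beta_{g(o,\kappa)}(\Phi(z))$$
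defines a unital homomorphism.

Fix $s\in E$, $\sigma\in\Sigma$ and $\tau\in X$. For $\lambda\in\mathcal C^{\Lambda\cup s\Lambda}$ define $\kappa,\kappa'\in\mathcal C^\Lambda$ by $\kappa=\lambda|_\Lambda$ and $\kappa'=\lambda(s\,\cdot)$. Then $q_\lambda=q_\kappa\beta_s(q_{\kappa'})$. Hence, with $g=g(o,\kappa)\in\Lambda$ and $h=sg(o,\kappa')\in s\Lambda$,
$$p_oq_\lambda\big(\psi(\sigma)-\beta_s(\psi(\sigma))\big)=p_oq_\lambda\big(\beta_g(\Phi(\sigma))-\beta_h(\Phi(\sigma))\big).$$
These self-adjoint elements are pairwise orthogonal, so the squares of their $\|\cdot\|_\tau$-norms add up to $\|\psi(\sigma)-\beta_s(\psi(\sigma))\|_\tau^2$.

Call $(o,\lambda)$ good if $\lambda(g)=\lambda(h)$. In that case $p_oq_\lambda\leq r_{g,h}$. So the good pairs with given $g$ and $h$ contribute at most $\delta$, and all good pairs together contribute at most $|\Lambda|^2\delta=\eps^2/2$.

If $(o,\lambda)$ is not good, then $Z(\kappa)$ and $Z(\kappa')$ have different $o$-least elements. This means that the $o$-least element of their union lies in their symmetric difference. For fixed $\lambda$, the proportion of such orders is
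$$\frac{|Z(\kappa)\triangle Z(\kappa')|}{|Z(\kappa)\cup Z(\kappa')|}\leq\frac1{|\Lambda|}\sum_c\Big||\lambda^{-1}(c)\cap\Lambda|-|\lambda^{-1}(c)\cap s\Lambda|\Big|\leq\frac{|s\Lambda\triangle\Lambda|}{|\Lambda|}<\frac{\eps^2}8.$$
Since $\tau(p_oq_\lambda)=\tau(q_\lambda)/|\Omega|$, these pairs contribute at most $4\cdot\eps^2/8$. This proves \eqref{eq:almostinv}.

Lift $\psi$ to a sequence of order zero maps and choose a suitable coordinate, three times in succession. We obtain an order zero map $\psi':M_n\to B$ with $\|1-\psi'(1)\|_2<\eps$ which satisfies \eqref{eq:almostinv} with $2\eps$ in place of $\eps$. Let $E$ increase to $G$ and let $\eps$ decrease to $0$. The resulting sequence defines a unital order zero map $M_n\to B^\omega$ whose range is fixed pointwise by $G$.

Apply Lemma \ref{lemma:lift} to this map and the surjection $\ell^\infty(B)\to B^\omega$, with the data $E$ and $\eps$ of the theorem. We get order zero maps $\varphi_l:M_n\to B$ with $\sup_l\|\beta_s\circ\varphi_l-\varphi_l\|<\eps$ for $s\in E$, and $\lim_\omega\|1-\varphi_l(1)\|_2<\eps$. Since $\tau(r)\leq\|r\|_\tau$ for $r\geq0$, one of the $\varphi_l$ is as required.
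\end{proof}

\section{Co-amenable subgroups}
\label{sec:coamenable}

We can now prove the central result of the paper.

\begin{Thm}\label{thm:main}
Let $\alpha:G\to\aut(A)$ be an action of a discrete group on a simple $C^*$-algebra, and let $H\leq G$ be co-amenable. If $\alpha|_H$ is \TZA, then so is $\alpha$.
\end{Thm}

We return from quasitraces to the Cuntz order by a standard argument.

\begin{Lemma}\label{lemma:states}
Let $B$ be unital, $r\in B_+$, $\delta>0$ and $m\in\N$. If $\tau(r)<\delta/m$ for all $\tau\in QT(B)$, then $km\cu{(r-2\delta)_+}\leq k\cu1$ for some $k\geq1$.
\end{Lemma}
\begin{proof}
Let $d$ be a state on $W(B)$ normalized at $\cu1$. Its regularization $b\mapsto\sup_{t>0}d((b-t)_+)$ equals $d_\tau$ for some $\tau\in QT(B)$, by \cite[Proposition 4.1]{Rordam} and \cite[Theorem II.2.2]{BH}. So
$$d((r-2\delta)_+)\leq d_\tau((r-\delta)_+)\leq\tau(r)/\delta<1/m.$$
By \cite[Proposition 2.1]{OPR}, if $\xi$ is dominated by a multiple of $\zeta$ in an ordered semigroup, and $d(\xi)<1$ for all states normalized at $\zeta$, then $(k+1)\xi\leq k\zeta$ for some $k\geq 1$. Apply this to $\xi=m\cu{(r-2\delta)_+}$ and $\zeta=\cu1$.
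\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F,E,\eps,n,x,a$ be as in Definition \ref{def:TZA}. After rescaling $x$ and replacing it by $(x-t)_+$ for a small $t$, we may assume that $\|x\|\leq1$ and $\cu x\leq L\cu a$ for some $L\in\N$. Repeatedly adjoining representatives of F{\o}lner sets, we find a countable subgroup $G_0\supseteq E$ in which $H\cap G_0$ is co-amenable. So we may also assume that $G$ is countable.

Let $A_0\subseteq A$ be a separable invariant subalgebra containing $F$ and $x$. With $J$ as in Notation \ref{not:null}, put
$$C=A_\infty\cap A_0',\qquad B=C/\{y\in C:yA_0\subseteq J\}.$$
Let $q:C\to B$ be the quotient map and $\beta$ the induced action. If $e\in C$ is positive and $(1-e)A_0\subseteq J$, then $q(e)$ is a unit for $B$. Hence Lemma \ref{lemma:sequence}, applied to $\alpha|_H$, shows that $B$ is unital and $\beta$ is divisible. (We allow $B=0$, in which case $QT(B)=\emptyset$.) Extend $q$ unitally to $C^\sim$. The formula
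$$\Theta(q(y))=xyx+J\qquad(y\in C^\sim)$$
defines an order zero map $\Theta:B\to A_\infty/J$.

Put $\delta=\eps/5$ and $m=L+2$. By Theorem \ref{thm:matrix} and Lemma \ref{lemma:lift} there is an order zero map $\varphi:M_n\to C$ such that $\|\alpha_s\circ\varphi-\varphi\|<\eps$ for $s\in E$, and $\tau(q(1-\varphi(1)))<\delta/m$ for $\tau\in QT(B)$. Lift it to order zero maps $\varphi_l:M_n\to A$. For large $l$ they satisfy conditions (2) and (3) of Definition \ref{def:TZA}.

To check (1), put $y_l=x(1-\varphi_l(1)-2\delta)_+x$ and $y=(y_l)\in A_\infty$. Use Lemma \ref{lemma:states} and apply $\Theta$. We get $km\cu{y+J}\leq k\cu{x^2+J}$ for some $k\geq1$. Lifting this relation gives a positive matrix $e$ over $J$ with
$$km\cu{(y-\delta)_+}\leq k\cu x+\cu e.$$
So $km\cu{(y-2\delta)_+}\leq k\cu x+\cu{(e-\delta')_+}$ for some $\delta'>0$. Passing to coordinates and using \eqref{eq:null}, we have for large $l$
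$$km\cu{(y_l-3\delta)_+}\leq k\cu x+\cu{(e_l-\delta')_+}\leq(kL+1)\cu a.$$
As $km>kL+1$, almost unperforation gives $(y_l-3\delta)_+\precsim a$. Finally $\|x^2-x\varphi_l(1)x-y_l\|\leq2\delta$, so $(x^2-x\varphi_l(1)x-\eps)_+\precsim a$.
\end{proof}

\begin{Cor}\label{cor:amenable}
Let $A$ be simple and \TZA. An action of a discrete group on $A$ is \TZA{} whenever its image in $\mathrm{Out}(A)$ is amenable. In particular this holds for all actions of amenable groups.
\end{Cor}
\begin{proof}
The kernel of the map to $\mathrm{Out}(A)$ is co-amenable. Apply Lemma \ref{lemma:inner} and Theorem \ref{thm:main}.
\end{proof}

\section{Simple crossed products}
\label{sec:simple}

For an outer action on a simple unital algebra $A$, every non-zero positive element of the reduced crossed product Cuntz dominates one from $A$ \cite[Lemma 5.1]{HO}. We start with a substitute which does not require outerness.

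\begin{Notation}\label{not:crossed}
Let $A$ be simple and not of type I, let $\alpha:G\to\aut(A)$ be an action, and let $D$ be a non-zero quotient of the full crossed product. Then $A\subseteq D$ non-degenerately. Let $u_g\in M(D)$ be the canonical unitaries, and let $G_{\mathrm{in}}$ be the normal subgroup of those $g$ for which $\alpha_g$ is inner.

For $g\in G_{\mathrm{in}}$ write $\alpha_g=\mathrm{Ad}(v_g)$, with $v_1=1$, and put $w_g=v_g^*u_g$. These unitaries commute with $A$. They form a projective representation of $G_{\mathrm{in}}$, because $M(A)$ has trivial centre. Let $W$ be their closed span. For $g\notin G_{\mathrm{in}}$ put $w_g=u_g$. The finite sums $\sum_ga_gw_g$, with $a_g\in A$, are dense in $D$.
\end{Notation}

\begin{Lemma}\label{lemma:excision}
Let $\rho$ be a state on $A$, let $F\subseteq A$ and $E\subseteq G$ be finite, and let $m\in\N$ and $\delta>0$. There are contractions $d_1,\ldots,d_m,c\in A$, with $c\geq0$ and $\|c\|>3/4$, such that
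$$\|d_i^*aw_gd_j-\delta_{ij}1_{G_{\mathrm{in}}}(g)\rho(a)\,cw_g\|<\delta\qquad(a\in F,\ g\in E,\ 1\leq i,j\leq m).$$
\end{Lemma}
\begin{proof}
Represent $A$ irreducibly; it contains no non-zero compact operators. By Glimm's lemma \cite[11.2.1]{Dixmier}, $\rho$ is a limit of vector states along a weakly null net. So there are unit vectors $\xi_1,\ldots,\xi_m$ with $|\langle a\xi_j,\xi_i\rangle-\delta_{ij}\rho(a)|<\delta/2$ for $a\in F$. Kadison's transitivity theorem gives unitaries $t_i\in A^\sim$ with $t_i\xi_1=\xi_i$. Excising the pure state defined by $\xi_1$ \cite{AAP}, we find $e\in A_+$ of norm one with
$$\|et_i^*at_je-\delta_{ij}\rho(a)e^2\|<\delta\qquad(a\in F).$$
By \cite[Lemmas 1.1 and 3.2]{Kishimoto}, given finitely many $y\in A$ and finitely many outer automorphisms $\theta$, there is $x\in A_+$ of norm one with $\|xe^2x\|>3/4$ and $\|xy\theta(x)\|<\delta$ for all of them. Apply this to $\theta=\alpha_g$ and $y=et_i^*a\alpha_g(t_je)$, where $g\in E\setminus G_{\mathrm{in}}$ and $a\in F$. Put $d_i=t_iex$ and $c=xe^2x$.
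\end{proof}

\begin{Lemma}\label{lemma:dominate}
Let $A\subseteq C\subseteq D$ be an intermediate $C^*$-algebra and let $b\in C_+$. Let $w\in W$ be a positive contraction such that $Aw$ lies in the closed ideal of $C$ generated by $b$. Then for every $\delta>0$ there is a non-zero $c\in A_+$ with $c(w-\delta)_+\precsim b$ in $C$.
\end{Lemma}
\begin{proof}
Fix a positive contraction $a_0\in A$ and a state $\rho$ with $\rho(a_0)=1$. Choose $z_1,\ldots,z_m\in C$ and a finite sum $\tilde w=\sum_{g\in G_{\mathrm{in}}}\lambda_gw_g$ such that
$$\Big\|\sum_iz_i^*bz_i-a_0w\Big\|<\delta/10,\qquad\|w-\tilde w\|<\delta/10.$$
Put $\lambda_g=0$ for $g\notin G_{\mathrm{in}}$. There are finite sums $y_{ij}=\sum_ga_{ijg}w_g$ with
$$\sum_{i,j}\|y_{ij}-z_i^*bz_j\|<3\delta/10,\qquad\sum_ia_{iig}=\lambda_ga_0.$$
Indeed, approximate very closely for $(i,j)\neq(1,1)$, and define $a_{11g}$ by the second formula.

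Apply Lemma \ref{lemma:excision} to these coefficients, with a small enough tolerance. We get contractions $d_i$ and $c_0\geq0$ with $\|c_0\|>3/4$ and $\|\sum_{i,j}d_i^*y_{ij}d_j-c_0\tilde w\|<\delta/10$. Then $z=\sum_iz_id_i\in C$ satisfies $\|z^*bz-c_0w\|<\delta/2$. Since $c_0$ and $w$ commute,
$$(c_0-\tfrac12)_+(w-\delta)_+\precsim(c_0w-\delta/2)_+\precsim b.$$
Take $c=(c_0-\frac12)_+$.
\end{proof}

\begin{Thm}\label{thm:simple}
Let $\alpha:G\to\aut(A)$ be a \TZA{} action, and let $D$ be a non-zero quotient of the full crossed product. Then every simple $C^*$-algebra $C$ with $A\subseteq C\subseteq D$ is \TZA.
\end{Thm}
\begin{proof}
Let $x,b\in C_+$ with $\|x\|\leq1$ and $b\neq0$, let $F\subseteq C$ be finite, and let $\eps>0$ and $n\in\N$. Lemma \ref{lemma:dominate}, with $w=1$ and $\delta=1/2$, gives a non-zero $c\in A_+$ with $c\precsim b$ in $C$. Choose a positive contraction $e\in A$ with $\|ex-x\|<\eps/4$.

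Approximate the elements of $F$ by finite sums $\sum_ga_gu_g$. For any order zero map $\varphi:M_n\to A$ we have
$$\|[\varphi,a_gu_g]\|\leq\|[\varphi,a_g]\|+\|a_g\|\,\|\alpha_g\circ\varphi-\varphi\|.$$
So Definition \ref{def:TZA} provides $\varphi$ with $\|[\varphi,y]\|<\eps$ for $y\in F$, and such that $r=(e^2-e\varphi(1)e-\eps/4)_+$ satisfies $r\precsim c$. Then $\|x^2-x\varphi(1)x-xrx\|<\eps$, and hence $(x^2-x\varphi(1)x-\eps)_+\precsim r\precsim b$.
\end{proof}

\begin{Cor}\label{cor:crossed}
Let $A$ be simple and \TZA, and let $G$ be a discrete amenable group. For any action or twisted action of $G$ on $A$, every simple quotient of the crossed product is \TZA.
\end{Cor}
\begin{proof}
Let the free group on the set $G$ act through the given automorphisms $\alpha_g$. Its image in $\mathrm{Out}(A)$ is a quotient of $G$, and its full crossed product maps onto the given one. Apply Corollary \ref{cor:amenable} and Theorem \ref{thm:simple}.
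\end{proof}

In particular $A\rtimes_\alpha G$ is \TZA{} for every outer action of an amenable group, since it is simple by \cite[Theorem 3.1]{Kishimoto}. The generalized tracial Rokhlin property implies outerness, so this contains \cite[Theorems 5.6 and 6.7]{HO}.

\section{Almost unperforation of crossed products}
\label{sec:unperf}

In this section the crossed product need not be simple. For the trivial group and unital $A$, the following is the conclusion of \cite[Theorem 3.3]{HO}. For related results on tensor products see \cite{SV}.

\begin{Thm}\label{thm:unperf}
Let $A$ be simple and \TZA. For every action $\alpha$ of a discrete amenable group $G$ on $A$, the semigroup $\mathrm{Cu}(A\rtimes_\alpha G)$ is almost unperforated.
\end{Thm}

We keep these assumptions, and use Notation \ref{not:crossed} with $D=A\rtimes_\alpha G$.

\begin{Lemma}\label{lemma:ideals}
Let $I$ be a closed ideal of $D$, and put $W_I=\{w\in W:Aw\subseteq I\}$. The elements $awu_g$, with $a\in A$, $w\in W_I$ and $g\in G$, span a dense subspace of $I$.
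\end{Lemma}
\begin{proof}
The algebra $W$ is nuclear because $G_{\mathrm{in}}$ is amenable. As $A$ is simple, every closed ideal of $A\otimes W$ is the tensor product of $A$ with an ideal of $W$. So multiplication identifies $A\otimes W$ with $A\rtimes G_{\mathrm{in}}\subseteq D$, and $I\cap(A\otimes W)=A\otimes W_I$. Let $P:D\to A\otimes W$ be the canonical conditional expectation.

Let $y\in I$, let $\rho$ be a state on $A$, and put $w=(\rho\otimes\mathrm{id})(P(y))$. Given $\delta>0$, approximate $y$ by a finite sum and apply Lemma \ref{lemma:excision} with $m=1$. We get $d,c\in A$ with $\|c\|>3/4$ and $\|d^*yd-cw\|<\delta$. Therefore
$$\|c\|\,\|w+W_I\|=\|cw+I\|<\delta.$$
It follows that $w\in W_I$. Slice maps separate the points of $A\otimes(W/W_I)$, so $P(y)\in A\otimes W_I$.

The same applies to each $yu_g^*$. Since $G/G_{\mathrm{in}}$ is amenable, it has finitely supported positive definite functions converging to $1$. The corresponding multipliers on $D$ show that $y$ lies in the closed span of the elements $P(yu_g^*)u_g$.
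\end{proof}

\begin{Lemma}\label{lemma:large}
Suppose that $A$ is not purely infinite. Let $c\in A_+$ be non-zero, and let $\varphi:M_m\to A_\infty\cap\{c\}'$ be an order zero map with $(1-\varphi(1))c\in J$. Then $e\precsim\varphi(e_{11})c$ in $A_\infty$ for every positive matrix $e$ over $J$.
\end{Lemma}
\begin{proof}
Represent $f=\varphi(e_{11})c$ and $e$ by bounded sequences of positive elements. Put $c_1=(c-\|c\|/2)_+$, and choose a non-zero class $\xi$ of an element of $A_+$ with $(m+2)\xi\leq\cu{c_1}$. By simplicity, $\xi$ is dominated by a finite multiple of any non-zero class. We have $\cu c\leq m\cu f+\cu{(1-\varphi(1))c}$. So by \eqref{eq:null} there is $\delta>0$ such that, for all large $l$,
$$(m+2)\xi\leq\cu{c_1}\leq m\zeta_l+\xi,\qquad\text{where }\zeta_l=\cu{(f_l-\delta)_+}.$$

If $\zeta_l=0$, then $j\xi\leq\xi$ for all $j$. Simplicity and almost unperforation would then make all non-zero classes equal to $\xi$, and $A$ would be purely infinite. So $\xi\leq L\zeta_l$ for some $L$. Iterating the inequality above gives
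$$j(m+1)\xi\leq\xi+jm\zeta_l\leq(jm+L)\zeta_l\qquad(j\in\N).$$
Take $j=L+1$. By almost unperforation, $\xi\leq\zeta_l$.

For $\eps>0$ it now follows from \eqref{eq:null} that $(e_l-\eps)_+\precsim(f_l-\delta)_+$ for large $l$. So there are $z_l$ with $\|z_l^*f_lz_l-e_l\|<2\eps$ and $\|z_l\|^2\leq(\|e_l\|+\eps)/\delta$. As $(z_l)$ is bounded and $\eps$ is arbitrary, $e\precsim f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unperf}]
Replacing $A$ by $A\otimes\mathcal K$, it suffices to consider $a,b\in D_+$ with $(k+1)\cu a\leq k\cu b$. Fix $\eps>0$. We show that $(a-\eps)_+\precsim b$.

The element $a$ lies in the ideal $I$ generated by $b$. By Lemma \ref{lemma:ideals}, we can approximate $a^{1/2}$ by a finite sum $\sum_ia_it_iu_{g_i}$ with $a_i\in A$ and $t_i\in W_I$. We may assume that $w=\sum_it_it_i^*$ is a contraction. For some $\delta>0$ and some continuous $f\geq0$ vanishing on $[0,\delta]$, the element
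$$y=\sum_ia_if(w)t_iu_{g_i}$$
then satisfies $\|a-y^*y\|<\eps$. Put $w'=(w-\delta)_+$. By Lemma \ref{lemma:dominate} there is a non-zero $c\in A_+$ with $cw'\precsim b$.

For positive $r\in(A_\infty)^\sim$ we have $y^*ry\precsim\bigoplus_i(a_i^*ra_i)w'$ in $D_\infty$. Multiplication by $w'$ is an order zero map $A_\infty\to D_\infty$. So for positive $h\in A_\infty$,
\begin{equation}\label{eq:defect}
\bigoplus_ia_i^*ra_i\precsim h\quad\Longrightarrow\quad y^*ry\precsim hw'.
\end{equation}
For elements of $D$, Cuntz subequivalence in $D_\infty$ and in $D$ agree. If $A$ is purely infinite, take $r=1$ and $h=c$. This gives $(a-\eps)_+\precsim y^*y\precsim cw'\precsim b$.

Suppose now that $A$ is not purely infinite. Choose a separable subalgebra $D_0\subseteq D$ containing $a,b,c,y,cw'$, in which the relations $(k+1)\cu a\leq k\cu b$ and $cw'\precsim b$ hold. It lies in the crossed product of a separable subalgebra $A_0\subseteq A$ by a countable subgroup, and we may assume that $A_0$ contains $c$ and the $a_i$. By Corollary \ref{cor:amenable} and Lemma \ref{lemma:sequence} there is an order zero map $\varphi:M_{k+1}\to A_\infty$ which commutes with $D_0$, and such that $r=1-\varphi(1)$ satisfies $rA_0\subseteq J$.

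The order zero map $z\mapsto\varphi(e_{11})z$ induces a morphism $\lambda:W(D_0)\to W(D_\infty)$, with $(k+1)\lambda\cu z=\cu{\varphi(1)z}$ for $z\in(D_0)_+$. By Lemma \ref{lemma:large} and \eqref{eq:defect},
$$\cu{y^*ry}\leq\lambda\cu{cw'}\leq\lambda\cu b.$$
Since $\|a-\varphi(1)a-y^*ry\|=\|r(a-y^*y)\|<\eps$, we conclude that
$$\cu{(a-\eps)_+}\leq(k+1)\lambda\cu a+\lambda\cu b\leq(k+1)\lambda\cu b=\cu{\varphi(1)b}\leq\cu b.$$
This completes the proof.
\end{proof}

\section{Non-amenable groups}
\label{sec:nonamenable}

We finish by showing that the assumptions on the groups in Theorem \ref{thm:main} and Corollary \ref{cor:crossed} are necessary. The argument is the familiar spectral gap of Bernoulli shifts; compare \cite{KT,GL}.

\begin{Prop}\label{prop:sharp}
Let $H\leq G$ be a subgroup which is not co-amenable, let $U=M_{2^\infty}$, and let $\alpha$ be the shift action of $G$ on $A=U^{\otimes G/H}$. Then $\alpha|_H$ is \TZA{} and $\alpha$ is not. If $H=\{1\}$, then $A\rtimes_{\alpha,r}G$ is simple and is not \TZA.
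\end{Prop}
\begin{proof}
The subgroup $H$ fixes the copy of $U$ at the coset $H$ pointwise. That copy contains almost central copies of $M_n$ whose units have trace close to $1$. So $\alpha|_H$ is \TZA.

Let $\tau$ be the trace of $A$. The space $L^2(A)\ominus\C$ is the direct sum of the spaces $(L^2(U)\ominus\C)^{\otimes\Gamma}$, over non-empty finite $\Gamma\subseteq G/H$, and $G$ permutes the summands. A unit vector $\xi=(\xi_\Gamma)$ defines a probability measure $\mu=\sum_\Gamma\|\xi_\Gamma\|^2|\Gamma|^{-1}1_\Gamma$ on $G/H$, and $\|s\mu-\mu\|_1\leq2\|s\xi-\xi\|$. Since $H$ is not co-amenable, this representation has no almost invariant vectors. The same argument applies to its tensor product with any unitary representation.

Suppose that $\varphi$ is an order zero map on $M_2$, and that $(1-\varphi(1)-\frac18)_+$ is Cuntz below a projection of trace $\frac18$. Then $y=\varphi(e_{11}-e_{22})$ satisfies $\tau(y)=0$ and $\|y\|_\tau\geq3/4$. Such elements of $A$ cannot be arbitrarily close to invariant, so $\alpha$ is not \TZA.

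Let $H=\{1\}$. For $g\neq1$ the automorphism $\alpha_g$ moves central sequences, so it is outer. Hence $D=A\rtimes_{\alpha,r}G$ is simple \cite[Theorem 3.1]{Kishimoto}. Give $D$ its canonical trace. If $D$ were \TZA, it would contain almost central elements $y$ as above. By the spectral gap on $(L^2(A)\ominus\C)\otimes\ell^2(G)$, such a $y$ is close in $L^2(D)$ to its component $y_0=\sum_{g\neq1}\lambda_gu_g$ in $\C\otimes\ell^2(G)$. Let $v$ be a symmetry of trace zero in one tensor factor. Then $\|vy_0-y_0v\|_\tau^2=2\|y_0\|_\tau^2$. So $y$ cannot almost commute with $v$, a contradiction.
\end{proof}

For general groups the conclusion of Theorem \ref{thm:simple} cannot be upgraded to $\Zh$-absorption, even when $A$ is a UHF algebra. For other algebras separating the two properties, see \cite{NW,AGJP1}.

\begin{Exl}
Let $G=SL_3(\Z)$. Let $p_j$ be the $j$-th prime, and let $V_j$ be a non-trivial irreducible representation of $SL_3(\Z/p_j)$. Let $G$ act on $V_j\oplus\C^{l_j}$, trivially on the second summand, where $l_j=j\dim V_j$. Consider the product action on the UHF algebra $A=\bigotimes_jB(V_j\oplus\C^{l_j})$. Embeddings of $M_n$ in the fixed corners $M_{l_j}$ show that this action is \TZA. The algebra $D=A\rtimes_rG$ is simple, because $G$ is $C^*$-simple \cite{BCH,BKKO}. By Theorem \ref{thm:simple} it is \TZA.

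Let $\rho$ be the product of the normalized traces of the compressions to the $V_j$, extended to $D$ by the canonical expectation. The group $G$ maps onto every finite product of the groups $SL_3(\Z/p_j)$. So by Schur's lemma the only invariant vectors in $L^2(A,\rho)=\bigotimes_j\big((V_j\oplus\C^{l_j})\otimes\overline{V_j}\big)$ are the multiples of $1$. The same holds for conjugation on $L^2(D,\rho)$, since the non-trivial conjugacy classes of $G$ are infinite. By property (T), every bounded central sequence $(y_l)$ in $D$ satisfies $\rho(|y_l-\rho(y_l)|^2)\to0$. Thus $\lim_\omega\rho(y_l)$ defines a character on $D_\infty\cap D'$, and $D$ is not $\Zh$-absorbing.
\end{Exl}

\begin{thebibliography}{99}
\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986).
\bibitem{AGJP1} M. Amini, N. Golestani, S. Jamali and N. C. Phillips, \emph{Simple tracially $\Zh$-absorbing $C^*$-algebras}, arXiv:2109.05192.
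\bibitem{AGJP2} M. Amini, N. Golestani, S. Jamali and N. C. Phillips, \emph{Group actions on simple tracially $\Zh$-absorbing $C^*$-algebras}, arXiv:2204.03615.
\bibitem{Bedos} E. B\'edos, \emph{On actions of amenable groups on II$_1$-factors}, J. Funct. Anal. 91 (1990).
\bibitem{BCH} M. Bekka, M. Cowling and P. de la Harpe, \emph{Some groups whose reduced $C^*$-algebra is simple}, Publ. Math. IH\'ES 80 (1994).
\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. 45 (1982).
\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017).
\bibitem{Broder} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences, IEEE, 1997.
\bibitem{CLS} J. Castillejos, K. Li and G. Szab\'o, \emph{On tracial $\Zh$-stability of simple non-unital $C^*$-algebras}, Canad. J. Math. 76 (2024).
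\bibitem{Dixmier} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{ELNW} G. A. Elliott, C. G. Li, Z. Niu and Q. Wang, \emph{Weak tracial approximation and a weak Rokhlin property for $C^*$-dynamical systems}, arXiv:2610.37558.
\bibitem{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.
\bibitem{FLL} X. Fu, K. Li and H. Lin, \emph{Tracial approximate divisibility and stable rank one}, J. London Math. Soc. 106 (2022).
\bibitem{Gardella} E. Gardella, \emph{Equivariant $\Zh$-stability for amenable actions}, arXiv:2611.00995.
\bibitem{GL} E. Gardella and M. Lupini, \emph{Group amenability and actions on $\Zh$-stable $C^*$-algebras}, Adv. Math. 389 (2021).
\bibitem{Haagerup} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).
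\bibitem{HO} I. Hirshberg and J. Orovitz, \emph{Tracially $\Zh$-absorbing $C^*$-algebras}, J. Funct. Anal. 265 (2013).
\bibitem{KT} A. S. Kechris and T. Tsankov, \emph{Amenable actions and almost invariant sets}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{KW} E. Kirchberg and W. Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. 15 (2004).
\bibitem{Kishimoto} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. 81 (1981).
\bibitem{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, 1997.
\bibitem{McLeish} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974).
\bibitem{NW} Z. Niu and Q. Wang, \emph{A tracially AF algebra which is not $\Zh$-absorbing}, with an appendix by C. Eckhardt, M\"unster J. Math. 14 (2021).
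\bibitem{Ocneanu} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.
\bibitem{OAI-TW} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint, 2026, github.com/openai/math.
\bibitem{OAI-QT} OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness}, preprint, 2026, github.com/openai/math.
\bibitem{OAI-eq} OpenAI, \emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite case}, preprint, 2026, github.com/openai/math.
\bibitem{OPR} E. Ortega, F. Perera and M. R{\o}rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra}, Int. Math. Res. Not. (2012).
\bibitem{Rordam} M. R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992).
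\bibitem{SV} A. Seth and E. Vilalta, \emph{Continuous functions over a pure $C^*$-algebra}, arXiv:2602.14809.
\bibitem{SW1} G. Szab\'o and L. Wouters, \emph{Dynamical McDuff-type properties for group actions on von Neumann algebras}, arXiv:2301.11748.
\bibitem{SW2} G. Szab\'o and L. Wouters, \emph{Equivariant property Gamma and the tracial local-to-global principle for $C^*$-dynamics}, arXiv:2301.12846.
\bibitem{Thiel} H. Thiel, \emph{Ranks of operators and pureness of $C^*$-algebras}, arXiv:2610.06761.
\bibitem{Wang} Q. Wang, \emph{Tracial Rokhlin property for actions of amenable groups on $C^*$-algebras}, arXiv:1410.8170.
\bibitem{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. 2 (2009).
\end{thebibliography}

\end{document}
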